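\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\def \R{{\mathbb R}}
\def \Z{{\mathbb Z}}
\def \one{{\mathbf 1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}
 {\begin{trivlist} \item[\hskip \labelsep {\bf Proof.}]}
 {\hfill$\Box$\end{trivlist}}

\begin{document}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Local Minima and the Morsifications of a Real Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A smooth function on a connected cobordism with non-empty lower end can be modified so that it has no local minima. This is the first cancellation in the proof of the $h$-cobordism theorem, and Teissier has asked which steps of that proof can be carried out inside the versal unfolding of a real singularity.

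We show that this first one cannot always be. We construct a real polynomial with a critical point of finite Milnor number which is not a local minimum, although every sufficiently small Morse deformation of it has a local minimum. The number of minima is optimal, since every singularity has morsifications with at most one.
\end{abstract}

\section{Introduction}
A degenerate critical point of a complex function always breaks up into the same number of Morse points. Over the reals the number and the indices of the resulting points depend on the deformation, and it is a basic problem to say which collections occur. The local minima are of particular interest. They are the stable equilibria of mechanics and the stable regimes of Thom's catastrophe theory.

Most of what is known concerns functions of two variables. For deformations with as many real critical points as possible see \cite{ls,portilla} and the references there. In the opposite direction, Herman asked whether a topologically trivial critical point can be removed altogether, and Gusein-Zade proved that in two variables it can, \cite{gz}. Vassiliev asks in \cite{vassiliev} how the least number of real critical points compares with the bounds given by topology.

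Teissier places Herman's question within a wider one, Problem~D of \cite{teissier}. He asks which of the modifications of functions used in differential topology, and in particular in the $h$-cobordism theorem, can be achieved by small movements in the base of the miniversal unfolding, and what obstructs the elimination of critical points there.

The first elimination in that theorem removes the critical points of index $0$, see Theorem~8.1 of \cite{milnor}. It needs no hypothesis on the dimension or the fundamental group, only a connected cobordism with non-empty lower end. For the cobordism between the levels just below and just above an isolated critical point, this says that the point is not a local minimum. So the first case of Teissier's problem is the following.
\begin{quote}
If a singularity is not a local minimum, does it have arbitrarily small Morse deformations with no local minima?
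\end{quote}
Theorem~\ref{mainthm} shows that in general it does not. We know of no earlier example in which minima are forced in this way. Our example has a very large number of variables, and we do not determine the least dimension in which one exists.

The idea is as follows. We take a real curve with four half-branches and a function which rises steeply away from it, so that its graph has four valleys. Three of them climb as they leave the origin and one descends. A deformation with no local minimum must keep this pattern of slopes. On the other hand, the signs of a monomial on the four half-branches form a character of the Klein four-group, and no character has one sign different from the other three. (This is the familiar obstruction attached to a fan of four orderings, see \cite{abr}.) We arrange that monomials with different characters do not have the same weighted degree until that degree is very large. The remaining danger is that the curve itself may move, and we prevent this by adding to the function some binomials which vanish on the real curve and detect its movements to first order.

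Section~\ref{sec:few} gives the definitions and shows that all minima but one can always be removed. The curve is built in Section~\ref{sec:curve} and the binomials in Section~\ref{sec:long}. In Section~\ref{sec:unfolding} we define the singularity and choose a convenient versal unfolding. The height of the valleys is estimated in Section~\ref{sec:values}, and the main theorem is deduced in Section~\ref{sec:minima}. We end with some questions.

\section{Morsifications with few minima}
\label{sec:few}
By a {\em singularity} we mean a real analytic germ $f:(\R^n,0)\to(\R,0)$ with a critical point of finite Milnor number at the origin. We say that $f$ {\em has morsifications} with some property if there are an unfolding $F_\lambda$ of $f$, a neighbourhood $U$ of $0$ and parameters $\lambda\to0$ such that $F_\lambda|U$ is a Morse function with that property.

\begin{proposition}
\label{few}
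Every singularity $f$ has morsifications with at most one local minimum. If $f$ is negative on one half of a non-singular analytic curve through $0$, then it has morsifications with no local minimum.
\end{proposition}
\begin{proof}
Call a critical point unstable if its Hessian has a negative eigenvalue. Let $g\geq0$ be analytic with $g(0)=0$. For small $\epsilon>0$, all critical points of $f+\epsilon g$ near $0$ at which $g\neq0$ are unstable. Otherwise curve selection gives an analytic arc $(x(t),\epsilon(t))\to(0,0)$ of counterexamples. Differentiating the equation $df+\epsilon\,dg=0$ along it shows that the Hessian takes the value $-\epsilon'\cdot(g\circ x)'<0$ on $x'$, a contradiction.

Take $g=|x|^2$. Then the origin is a non-degenerate critical point of $f+\epsilon g$ and all others are unstable. Adding a small generic linear function proves the first statement.

For the second, suppose that $f(x_1,0,\dots,0)<0$ for $x_1>0$ and take $g=x_2^2+\dots+x_n^2$. Again only the origin can fail to be unstable. If it does fail, then the splitting lemma writes $f+\epsilon g$ as a positive definite form in $n-1$ variables plus a function $-ax_1^k+\cdots$, where $a>0$. Subtract a small positive multiple of $x_1$ if $k$ is odd, and of $x_1^2$ if $k$ is even. Now every critical point is unstable, and we finish as before.
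\end{proof}

Hence the set on which our example is negative has to be a thin horn around a singular curve.

\section{A real curve with four half-branches}
\label{sec:curve}
Fix the numbers
\[
b=3000,\qquad h=10^8+1 .
\]
What matters is that $h$ is odd and much larger than $b$. We use numerical inequalities such as $6b+2<h/1000$ without comment.

Choose a set $Z$ of $6h$ indices and distinct primes $a_j\equiv1\bmod12$, for $j\in Z$, with $\sum_{j\in Z}1/a_j\leq1/10$. Let $q$ be a sufficiently large integer, greater than $h^2$ and than all these primes. By the prime number theorem for progressions we can choose $q$ further indices $j$ and distinct primes $a_j\equiv1\bmod12$ between $q$ and $q^2$. Let $I$ be the set of all the indices, one of which we call $1$. We take variables $x_j$, for $j\in I$, and $z$, with
\[
\deg x_j=\frac1{a_j},\qquad \deg z=\frac12\sum_{j\in Z}\frac1{a_j}.
\]
Degree will mean weighted degree unless we say otherwise. We write $\one\in\Z^I$ for the characteristic vector of $Z$. For $m\in\R^I$ we put $\Sigma m=\sum m_j$ and $\|m\|=\sum|m_j|$, and denote the positive and negative parts of $m$ by $m^+$ and $m^-$.

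\begin{definition}
A {\em pattern} is a monomial $p=x^\beta z^e$ of degree at most $1$ such that $e\in\{0,1\}$, $\beta_j\leq(a_j+1)/2$ for all $j$, and $\beta_j\neq0$ for at most $b$ indices outside $Z$.

A {\em label} is a triple $k=(p,s,i)$ consisting of a pattern $p=x^\beta z^e$ and integers $s$ and $i$ with $|s|\leq3b$, $1\leq i\leq10h$ and $\Sigma\beta-s\not\equiv0\bmod3$. The residue $\tau_k=\Sigma\beta-s\bmod3$ is the {\em type} of $k$. We put $s_k=s$ and $e_k=e$.
\end{definition}

To each label $k=(p,s,i)$ we shall attach a {\em key}, that is, a set $K_k\subset I\setminus Z$ of $2h+s$ indices which do not occur in $p$. Given a set $T$ of labels, a pair $(k,j)$ with $k\in T$ and $j\in K_k$ is called {\em private} if $j$ occurs in neither the key nor the pattern of any other member of $T$. The next lemma is a first moment argument of the kind used for sparse codes, compare \cite{gallager}.

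\begin{lemma}
\label{keys}
If $q$ is large enough, then the keys can be chosen so that
\begin{enumerate}
\item distinct labels with the same $p$ and $s$ have disjoint keys,
\item for each set $T$ of at most $h$ labels, at most $(6b+2)|T|$ pairs are not private.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C$ denote constants independent of $q$. Independently for each $(p,s)$, fill the places in the $10h$ keys with distinct indices, chosen uniformly at random from those outside $Z$ and not in $p$. Then (i) holds.

Fix $T$ with $|T|=r\leq h$ and reveal the entries of its keys one at a time. Call an entry a hit if it equals an earlier entry or occurs in a pattern of $T$. Whatever the earlier entries are, this has probability at most $C/q$. So the probability of $(3b+1)r$ or more hits is at most $Cq^{-(3b+1)r}$. There are at most $Cq^{3b}$ labels, and hence at most $Cq^{3br}$ such sets $T$. For large $q$ there is therefore a choice in which every $T$ has fewer than $(3b+1)|T|$ hits. Each hit accounts for at most two pairs that are not private.
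\end{proof}

By (i), for given $p$ and $s$ we can find a label which lies outside any given set of $300$ labels and whose key avoids any given set of $9h$ indices. All our later choices of labels are made in this way.

Divide $K_k$ into a set $K_k^+$ with $h+s_k$ elements and a set $K_k^-$ with $h$ elements. Define $\gamma_k\in\Z^I$ as follows. For $j\in K_k^\pm$ let $\gamma_{kj}$ be the least integer which is at least $6a_j/h$ and congruent to $\mp1$ modulo $3$. For other $j$ let $\gamma_{kj}$ be the exponent of $x_j$ in the pattern of $k$. Thus $\Sigma\gamma_k\equiv\tau_k\bmod3$. For each label take a new variable $y_k$ with
\[
\deg y_k=\tfrac13\deg\left(x^{\gamma_k}z^{e_k}\right),\qquad\text{so that}\quad3.9<\deg y_k<4.4 .
\]
Let $n$ be the total number of variables.

\begin{definition}
The {\em short binomials} are
\[
x_1^{a_1}-x_j^{a_j}\quad(j\neq1),\qquad x^{\one}-z^2,\qquad x^{\gamma_k}z^{e_k}-y_k^3 .
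\]
We list them as $u_i=A_i-A_i'$, $1\leq i\leq n-1$, where $A_i$ is the monomial written first.
\end{definition}
They are weighted homogeneous of degree less than $14$. Their common real zero set consists of the origin and four half-branches $\Gamma_\sigma$, where $\sigma=(\sigma_1,\sigma_2)\in\{\pm1\}^2$. On $\Gamma_\sigma$ each variable $v$ equals $\chi_v(\sigma)t^{\deg v}$, $t>0$, where
\[
\chi_{x_j}=\sigma_1,\qquad\chi_z=\sigma_2,\qquad\chi_{y_k}=\sigma_1^{\Sigma\gamma_k}\sigma_2^{e_k}.
\]
Extending multiplicatively, every Laurent monomial $\omega$ has a character $\chi_\omega$ of $\{\pm1\}^2$. The word monomial on its own will mean that the exponents are non-negative.

Two Laurent monomials are {\em congruent}, written $\omega\equiv\omega'$, if their quotient is a product of integer powers of the $A_i/A_i'$. Congruence preserves degree and character. By considering the exponents of the $y_k$, then of $z$, then of the $x_j$, we see that each class has a unique member of the form
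\[
(x_1^{a_1})^c\,x^mz^ey^r,\qquad c\in\Z,\quad0\leq m_j<a_j,\quad0\leq e\leq1,\quad0\leq r_k\leq2 .
\]
We denote it by $[\omega]$. If $c\geq0$, then $\omega$ is called {\em regular} and $[\omega]$ is called a {\em standard monomial}. Every monomial $N$ is regular, and $N-[N]$ lies in the ideal $(u)$ generated by the short binomials. For $e$ and $r$ as above and any $m\in\Z^I$,
\begin{equation}
\label{regular}
x^mz^ey^r\text{ is regular if and only if }\sum_j\lfloor m_j/a_j\rfloor\geq0 .
\end{equation}

To compare monomials of equal degree we use the homomorphism $\theta$ from Laurent monomials to $\R^I$ defined by
\[
\theta(x^m)=(m_j/a_j)_{j\in I},\qquad\theta(z)=\tfrac12\theta(x^{\one}),\qquad\theta(y_k)=\tfrac13\theta(x^{\gamma_k}z^{e_k}).
\]
We have $\Sigma\theta(\omega)=\deg\omega$, and $\theta(N)\geq0$ for a monomial $N$. Congruent Laurent monomials have the same $\theta$ modulo $\Z^I$. For an arbitrary Laurent monomial $\omega=x^mz^ey^r$ put
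\[
\epsilon(\omega)=3e+\sum r_ke_k,\qquad T(\omega)=\{k: r_k\not\equiv0\bmod3\}.
\]

\begin{lemma}
\label{degzero}
Suppose that $\omega=x^mz^ey^r$ has degree $0$. Then
\begin{enumerate}
\item $\theta(\omega)\equiv\frac13\sum r_k\gamma_k+\frac16\epsilon(\omega)\one$ modulo $\Z^I$,
\item $\sum r_k\tau_k\equiv0\bmod3$,
\item if $\epsilon(\omega)$ is even, then $\chi_\omega=1$, and if also $T(\omega)=\emptyset$, then $\omega\equiv1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\theta(\omega)_j=\rho_j/a_j$, where $\rho=m+\frac13\sum r_k\gamma_k+\frac16\epsilon(\omega)\one$. Since $\sum6\rho_j/a_j=0$ and the $a_j$ are distinct primes, $6\theta(\omega)$ is integral. As $a_j\equiv1\bmod6$, we get $\theta(\omega)\equiv\rho$ modulo $\Z^I$, which is (i). Summing the coordinates in (i) gives (ii).

Suppose that $\epsilon(\omega)$ is even. Then so is the exponent of $\sigma_2$ in $\chi_\omega$. Also $3\theta(\omega)$ is integral, and the exponent of $\sigma_1$ is congruent modulo $2$ to $3\Sigma\rho$, hence to $3\Sigma\theta(\omega)=0$. If in addition $T(\omega)=\emptyset$, then $\omega$ is congruent to some $x^{m'}$ of degree $0$. Each $a_j$ divides $m'_j$, so $\omega\equiv1$.
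\end{proof}

\begin{lemma}
\label{samedeg}
Let $N$ and $N'$ be monomials of the same degree $d$. If $d\leq1.15h$, then $\epsilon(N/N')$ is even and $\chi_N=\chi_{N'}$. If $d\leq0.65h$, then $N\equiv N'$.
\end{lemma}
\begin{proof}
Put $\omega=N/N'$ and $T=T(\omega)$. We have $2d\geq\|\theta(\omega)\|$ and $|T|\leq2d/3.9\leq h$. If $T\neq\emptyset$, then $|T|\geq2$ by Lemma~\ref{degzero}(ii). Each private pair of $T$ contributes at least $1/3$ to $\|\theta(\omega)\|$, so the indices outside $Z$ contribute at least $1.32h$. If $\epsilon(\omega)$ is odd, then each of the $6h$ indices of $Z$ contributes at least $1/6$, and at least $1/2$ when $T=\emptyset$. Hence $T\neq\emptyset$ implies $d\geq0.66h$, and $\epsilon(\omega)$ odd implies $d\geq1.16h$. Now apply Lemma~\ref{degzero}(iii).
\end{proof}

\section{Long binomials and rigidity}
\label{sec:long}
The complex curve defined by the short binomials has many non-real branches. Consequently there are binomials outside $(u)$ which vanish on the real curve. We now select some of these.

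For $\gamma\in\Z^I$ let $c(\gamma)\in\{-1,0,1\}^I$ be the vector congruent to $-\gamma$ modulo $3$. Note that $c(\gamma_k)$ equals $\pm1$ on $K_k^\pm$, so its sum over $K_k$ is $s_k$.

\begin{definition}
Let $k$, $k'$ and $l$ be distinct labels with $\tau_k=\tau_{k'}=-\tau_l$ and with $e_k+e_{k'}-e_l$ even. Put
\[
\gamma=\gamma_k+\gamma_{k'}-\gamma_l+\tfrac12(e_k+e_{k'}-e_l)\one,\qquad m_j=\tfrac13\left(\gamma_j+c(\gamma)_ja_j\right)\in\Z .
\]
The triple $(k,k';l)$ is {\em good} if $\Sigma c(\gamma)=0$, $m_j=0$ for $j\in Z$, and $|m_j|<a_j/2$ for all $j$. Its {\em long binomial} is then $M-M'$, where
\[
M=y_ky_{k'}x^{m^-},\qquad M'=y_lx^{m^+}.
\]
\end{definition}
The types determine the roles of the labels, so a set of three labels has at most one long binomial. We have $\theta(M/M')=-c(\gamma)/3$. Hence $\deg M=\deg M'$, and by Lemma~\ref{degzero}(iii) the binomial vanishes on all four half-branches.

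\begin{lemma}
\label{long}
Let $M-M'$ be a long binomial.
\begin{enumerate}
\item We have $0.99h\leq\deg M\leq1.005h$.
\item If $N$ and $N'$ are monomials with $N/N'\equiv M/M'$, then $\deg N\geq\deg M$.
\item If $P$ is a monomial of degree at most $0.1h$, then every monomial of the same degree as $MP$ is congruent to $MP$ or to $M'P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\vartheta=\theta(M/M')$. Its coordinates are $0$ or $\pm1/3$.

(i) The vector $\vartheta$ is non-zero at the private indices of the three keys. Outside the keys it has at most $3b$ non-zero coordinates in $I\setminus Z$. It has at most three in $Z$, since there $c(\gamma)_j\neq0$ requires $|\gamma_j|=a_j$. So $\frac12\|\vartheta\|$ is within $0.001h$ of $h$.

Write $\theta(M)=\vartheta^++\delta$, so that $\delta$ is the coordinatewise minimum of $\theta(M)$ and $\theta(M')$. No $x_j$ divides both $M$ and $M'$, so $0\leq\delta\leq\theta(y_ky_{k'}y_l)$. At a private index $j$ in $K^-$ for one of the labels, $x_j$ lies in the same monomial as that label's variable, so $\delta_j=0$. Each index of a key contributes between $2/h$ and $2.001/h$ to $\theta(y_ky_{k'}y_l)$, and the three patterns together contribute at most $1$. Therefore
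\begin{equation}
\label{delta}
\deg M=\tfrac12\|\vartheta\|+\|\delta\|,\qquad\|\delta\|\leq7.1 .
\end{equation}

(ii) We may assume that $N$ and $N'$ are coprime. The exponents of $y_k,y_{k'},y_l$ in $N/N'$ are congruent to $1,1,-1$ modulo $3$. Suppose first that they also have these signs, and write $N=y_ky_{k'}N_1$ and $N'=y_lN_1'$. Then $\theta(N_1/N_1')_j\equiv-m_j/a_j$ modulo $\Z$. As $|m_j|<a_j/2$, we get $\deg N_1+\deg N_1'\geq\sum|m_j|/a_j$, as required.

Otherwise one of the three exponents has absolute value at least $2$. We have $\theta(N/N')\equiv\vartheta$ modulo $\Z^I$, so $\theta(NN')_j\geq|\vartheta_j|$ for every $j$. Consider one of the three labels, with exponent $r$ say. At least $0.999h$ private indices $j$ of its key have $\vartheta_j$ of opposite sign to $r$. At such an index, either $\theta(N/N')_j=\vartheta_j$ and $\theta(NN')_j\geq1/3+4|r|/h$, or else $\theta(NN')_j\geq2/3$. Summing over all indices gives
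\[
2\deg N\geq\|\vartheta\|+0.999\cdot4\cdot(1+1+2),
\]
and this exceeds $2\deg M$ by (\ref{delta}).

(iii) Let $N$ have the same degree as $MP$, which is at most $1.105h$, and put $\omega=N/MP$. By Lemma~\ref{samedeg}, $\epsilon(\omega)$ is even. The set $T=T(\omega)\cup\{k,k',l\}$ has at most $h$ elements. We have
\[
\theta(N)=\vartheta^++\theta(\omega)+\delta',\qquad\text{where }\delta'=\delta+\theta(P)\geq0 .
\]
For $j\notin Z$ let $\phi_j\in\{0,\frac13,\frac23\}$ be the fractional part of $\vartheta^+_j+\theta(\omega)_j$. Then $\theta(N)_j\geq\phi_j-2\delta'_j$. Indeed, this is clear if $\vartheta^+_j+\theta(\omega)_j\geq0$, and otherwise $\delta'_j\geq1/3$ because $\theta(N)_j\geq0$.

Lemma~\ref{degzero}(i) gives $\phi_j$ at the indices which are private for $T$. For a label of $T$ outside the triple, $\phi_j$ is $1/3$ on one half of the key and $2/3$ on the other. For a label in the triple, let its exponent in $\omega$ be congruent modulo $3$ to $r$ times its exponent in $M/M'$. If $r=0$ or $-1$, then $\phi_j$ is $0$ on one half and $1/3$ on the other. If $r=1$, then it is $2/3$ on both. So if $T$ has a fourth member, or some $r$ equals $1$, then
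\[
\deg N\geq1.97h-2(0.1h+7.1)>1.105h,
\]
which is false. Hence $T$ is the triple and each $r$ is $0$ or $-1$. By Lemma~\ref{degzero}(ii) the three values of $r$ are equal. Lemma~\ref{degzero}(iii) now shows that $\omega\equiv1$ or $\omega\equiv M'/M$.
\end{proof}

\begin{lemma}
\label{avoid}
Suppose that $\omega=N/A_i$ is not regular, where $N$ is a monomial of degree at most $420$. Then there are a set $B(\omega)$ of at most $1300$ indices and a set $Y(\omega)$ of at most $110$ labels with the following property. If $P$ is a product of distinct variables $y_k$ with $k\notin Y(\omega)$ and of powers $x_j^{m_j}$ with $j\notin B(\omega)$ and $0\leq m_j<a_j/2$, then $P\omega$ is not regular.
\end{lemma}
\begin{proof}
Using $1/z\equiv z/x^{\one}$ if necessary, write $\omega\equiv x^dz^ey^r$ with $0\leq e\leq1$, $0\leq r_k\leq2$ and $\deg(x^{d^+}y^r)\leq421$. Let $Y(\omega)$ consist of the $k$ with $r_k\neq0$. Let $B(\omega)$ consist of the $j$ with $d_j>a_j/2$, of which there are at most $842$, together with $422$ of the $j$ with $d_j<0$, or all of these if there are fewer.

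If $B(\omega)$ contains every $j$ with $d_j<0$, then multiplication by $P$ does not change the sum in (\ref{regular}). If it does not, then that sum for $P\omega$ is at most $421-422$.
\end{proof}

We describe first order deformations by the usual grading for monomial curves, as in \cite{pinkham,buchweitz}. Let $w\in\R^n$ be the vector of degrees of the variables and let $E=\R^n/\R w$. For a Laurent monomial $\omega$ and $\xi\in\R^n$, let $\langle\omega,\xi\rangle$ be the scalar product of $\xi$ with the exponent vector of $\omega$. The forms $\langle A_i/A_i',\cdot\rangle$ are a basis of the dual of $E$.

\begin{definition}
An {\em increment} is a congruence class $\omega$ such that $A_i\omega$ is regular for some $i$. It is {\em low} if $\deg\omega\leq400$ and {\em high} otherwise. We put
\[
E_\omega=\{\xi\in E:\langle A_i/A_i',\xi\rangle=0\text{ whenever }A_i\omega\text{ is not regular}\},
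\]
and let $E^0_\omega\subset E_\omega$ be spanned by the coordinate vectors of those variables $v$ for which $v\omega$ is regular. A long binomial $M-M'$ {\em tests} $\omega$ if neither $M\omega$ nor $M'\omega$ is regular.
\end{definition}
One should think of $\xi$ as the displacement $v\mapsto v+\xi_vv\omega$ of the curve. Those in $E_\omega$ come from deforming the short binomials, and those in $E_\omega^0$ from changing coordinates.

\begin{proposition}
\label{rigid}
Let $\omega$ be a low increment and $\xi\in E_\omega$. If $\langle M/M',\xi\rangle=0$ for every long binomial which tests $\omega$, then $\xi\in E^0_\omega$.
\end{proposition}
\begin{proof}
We may assume that $\omega$ is not regular. Lemma~\ref{avoid} applies to $\omega$, and to $v\omega$ for each variable $v$ such that $v\omega$ is not regular. Lift $\xi$ to $\R^n$ and write $\xi_j$ for $\xi_{x_j}$. Every label that we choose will lie outside $Y(\omega)$ and have its key disjoint from $B(\omega)$. Labels chosen for the same triple will have keys disjoint from the keys and patterns of the other members.

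{\em Step 1: $a_j\xi_j$ is independent of $j\notin Z\cup B(\omega)$.}
Consider labels whose pattern is $1$ or such an $x_j$. For these $x^{\gamma_k}\omega$ is not regular, so $3\xi_{y_k}=\sum_i\gamma_{ki}\xi_i$. A good triple of such labels tests $\omega$, and so gives the equation $\sum_ic(\gamma)_ia_i\xi_i=0$. Put
\[
\kappa_k=\Sigma c(\gamma_k),\qquad\zeta_k=\sum_ic(\gamma_k)_ia_i\xi_i ,
\]
and note that $\kappa_k\equiv-\tau_k\bmod3$. If $\kappa_k=\pm1$, choose $k'$ and $l$ with pattern $1$, $\kappa_{k'}=\pm1$ and $\kappa_l=\pm2$. The triple $(k,k';l)$ is good, so $\zeta_k=\zeta_l-\zeta_{k'}$. The same $k'$ and $l$ can be used for two given labels $k$. Hence $\zeta_k$ has a single value $\zeta^\pm$ on the labels with $\kappa_k=\pm1$.

Now take $k$ and $k'$ with pattern $x_j$ and $\kappa_k=\kappa_{k'}=-1$, and $l$ with pattern $1$ and $\kappa_l=1$. Then $c(\gamma)$ is $c(\gamma_k)+c(\gamma_{k'})-c(\gamma_l)$ with $3$ added to the $j$th coordinate. The triple is good and gives $3a_j\xi_j=\zeta^+-2\zeta^-$, as required. After subtracting a multiple of $w$ we may assume that $\xi_j=0$ for all $j\notin Z\cup B(\omega)$.

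Fix a variable $v$ such that $v\omega$ is not regular. We must show that $\xi_v=0$. Put $B=Z\cup B(\omega)\cup B(v\omega)$, so that $|B\setminus Z|\leq b$. Call a label {\em clean} if it lies outside $Y(\omega)$, its key is disjoint from $B$, and its pattern involves only $z$ and the $x_j$ with $j\in B$.

{\em Step 2: $\xi_{y_k}=0$ for every clean label $k$.}
If the pattern is $1$, this follows from the short binomial of $k$, as above. Consider clean labels $k,k',l$ with patterns $p_1,p_2,p_3$ and $\tau_k=\tau_{k'}$. Suppose that $p_1p_2/p_3$ equals $1$ or $z^2/x^{\one}$ and $s_l=s_k+s_{k'}$, or that it equals some $x_j^{a_j}$ and $s_l=s_k+s_{k'}-1$. Then $\tau_l=-\tau_k$, the triple is good, and $m$ vanishes on $B$. So it tests $\omega$, and
\begin{equation}
\label{additive}
\xi_{y_k}+\xi_{y_{k'}}=\xi_{y_l}.
\end{equation}
For a fixed pattern, consecutive permitted values of $s$ have opposite types. So the case $p_2=1$ of (\ref{additive}) shows that $\xi_{y_k}$ is a function $L(p)$ of the pattern $p$ of $k$. It then follows from (\ref{additive}) that $L(p_1p_2)=L(p_1)+L(p_2)$ whenever $p_1p_2$ is a pattern. Taking $(p_1,p_2,p_3)=(x_j^{(a_j-1)/2},x_j^{(a_j+1)/2},1)$ gives $L(x_j)=0$. Taking $(z,z,x^{\one})$ gives $L(z)=0$. Thus $L=0$.

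{\em Step 3: $\xi_v=0$.}
If $v=x_j$ with $j\notin B$, this is Step 1. If $v=z$, or $v=x_j$ with $j\in B$, take a clean label $k$ with pattern $v$. Lemma~\ref{avoid} for $v\omega$ shows that $x^{\gamma_k}z^{e_k}\omega$ is not regular, so $\xi_v=3\xi_{y_k}=0$.

Finally let $v=y_l$. The part of $x^{\gamma_l}z^{e_l}$ involving $z$ and the indices in $B$ has degree at most $1.01$. By halving its exponents, rounding up and down, write it as a product of two patterns. Let $s$ be the sum of the coordinates of $c(\gamma_l)$ outside $B$, so that $|s|\leq5b$. Choose clean labels $k$ and $k'$ with these two patterns such that
\[
\tau_k=-\tau_l,\qquad|s_k-s/2|\leq2,\qquad s_{k'}=s-s_k .
\]
Then $\tau_k+\tau_{k'}\equiv\tau_l$, so $\tau_{k'}=-\tau_l$ too. The triple $(k,k';l)$ is good and $m$ vanishes on $B$. It tests $\omega$, by Lemma~\ref{avoid} for $\omega$ and for $y_l\omega$. Hence $\xi_{y_l}=\xi_{y_k}+\xi_{y_{k'}}=0$.
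\end{proof}

\section{The singularity and its unfolding}
\label{sec:unfolding}
Divide $Z$ into sets $Z_1$ and $Z_2$ with $3h$ elements each, and put
\[
P_1=\prod_{j\in Z_1}x_j^{(a_j+1)/2},\qquad P_2=z\prod_{j\in Z_2}x_j^{(a_j-1)/2},\qquad\varphi=x_1P_1-P_1-P_2 .
\]
The monomials $P_1$ and $P_2$ have the same degree, and their characters are $\sigma_1$ and $\sigma_2$. Hence, for small $t$, the function $\varphi$ is negative on $\Gamma_{(1,1)}$ and positive on the other three half-branches. On each its order in $t$ lies between $1.5h$ and $1.5h+1$. We call $\sigma=(1,1)$ the {\em exit}.

\begin{definition}
\label{def:f}
Let $\Psi$ be the sum of all the long binomials. We put
\[
f=\sum_{i=1}^{n-1}u_i^2+\Phi_0,\qquad\Phi_0=\Psi+\varphi+\sum_vv^r .
\]
The last sum is over all the variables. The integer $r$ is greater than the ordinary degree of every other term, and $r\deg v\geq2h$ for all $v$.
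\end{definition}
The partial derivatives of $f$ have leading forms $rv^{r-1}$, so $f$ has finitely many complex critical points. It is negative on the exit near $0$, so the origin is not a local minimum.

We unfold $f$ by deforming the equations $u_i$ inside the quadratic form, as Siersma and Pellikaan do for functions which are singular along a complete intersection curve, \cite{siersma,pellikaan}. Choose $D_0\geq2h$ such that the Jacobian ideal $J(f)$ of the germ contains all monomials of degree greater than $D_0$. From now on we consider only the finitely many increments of degree at most $D_0$. For each, choose a complement $E'_\omega$ to $E^0_\omega$ in $E_\omega$. Given vectors $\xi_\omega\in E'_\omega$, put
\[
\tilde u_i=u_i-\sum_\omega\langle A_i/A_i',\xi_\omega\rangle\,[A_i\omega].
\]
This is a polynomial, by the definition of $E_\omega$. Define
\[
F_\lambda=\sum_i\tilde u_i^2+\sum_{i,i'}R_{ii'}\tilde u_i\tilde u_{i'}+\Phi,\qquad\Phi=\Phi_0+H .
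\]
Here the $R_{ii'}$ are polynomials of degree at most $D_0$, and $H$ is a combination of non-constant standard monomials of degree at most $D_0$. The parameter $\lambda$ consists of the $\xi_\omega$ and the coefficients of the $R_{ii'}$ and of $H$.

\begin{lemma}
\label{versal}
The unfolding $F_\lambda$ is versal. That is, every unfolding of $f$ is induced from it, up to a family of coordinate changes and the addition of a function of the parameters.
\end{lemma}
\begin{proof}
By the versality theorem (Chapter~8 of \cite{agv}) it is enough to show that every monomial lies in the space $W$ spanned by $J(f)$, the constants, and the derivatives of $F_\lambda$ with respect to $\lambda$ at $\lambda=0$. We use descending induction on the degree $d\leq D_0$.

The space $W$ contains the standard monomials and $(u)^2$. So it is enough to treat the products $Nu_i$ of degree $d$ with $N$ standard. Each of these has the form
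\[
G_\omega(\xi)=\sum_i\langle A_i/A_i',\xi\rangle[A_i\omega]u_i
\]
for some increment $\omega$ with $\deg\omega>d-28$ and some $\xi\in E_\omega$. For $\xi\in E'_\omega$ we have $G_\omega(\xi)\in W$ by construction. If $\xi$ is the coordinate vector of a variable $v$ with $v\omega$ regular, then modulo $(u)^2$ the polynomial $2G_\omega(\xi)$ equals
\[
2[v\omega]\sum_iu_i\frac{\partial u_i}{\partial v}=[v\omega]\frac{\partial f}{\partial v}-[v\omega]\frac{\partial\Phi_0}{\partial v}.
\]
The first term on the right lies in $J(f)$. The monomials in the second have degree at least $\deg\omega+0.99h>d$, so they lie in $W$ by induction. Thus $G_\omega(E_\omega)\subset W$.
\end{proof}

\section{The values along the deformed curve}
\label{sec:values}
Identify $E$ with the space of $\eta\in\R^n$ such that $\eta_{x_1}=0$. Near $\Gamma_\sigma$ we use coordinates $t>0$ and $\eta\in E$ given by
\[
v=\chi_v(\sigma)\,t^{\deg v}e^{\eta_v}.
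\]
Put $\Xi_\omega=\chi_\omega(\sigma)t^{\deg\omega}\xi_\omega$ and $\Xi=(\Xi_\omega)_\omega$. Then
\begin{equation}
\label{tube}
\frac{\tilde u_i}{\chi_{A_i}(\sigma)t^{\deg A_i}}=e^{\langle A_i,\eta\rangle}-e^{\langle A_i',\eta\rangle}-\sum_\omega\langle A_i/A_i',\Xi_\omega\rangle e^{\langle[A_i\omega],\eta\rangle}.
\end{equation}
By the implicit function theorem, for small $\Xi$ the right-hand sides have a unique small common zero
\[
\eta(\Xi)=\sum_\omega\Xi_\omega+O(|\Xi|^2),
\]
and it is analytic in $\Xi$. Let $V_\sigma(t)$ be the value of $F_\lambda$ at the point $(t,\eta(\Xi))$. Writing $\Phi=\sum\Phi_NN$, we have
\[
V_\sigma(t)=\sum_N\Phi_N\,\chi_N(\sigma)\,t^{\deg N}e^{\langle N,\eta(\Xi)\rangle}.
\]

Replace each exponential by its Taylor polynomial in $\Xi$ of order $\ell=\lceil1.05h/400\rceil$. We obtain a finite sum of terms, each belonging to a product $N\omega_1\cdots\omega_r$ with $r\leq\ell$ and having the degree and character of that product. Such a product is congruent to a quotient of monomials whose denominator has degree at most $14\ell$. Since $1.05h+28\ell\leq1.15h$, Lemma~\ref{samedeg} shows that all terms of a given degree $d\leq1.05h$ have the same character $\chi_d$. Therefore, provided $|\Xi|\leq t^{400}$,
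\begin{equation}
\label{expansion}
V_\sigma(t)=\sum_{d\leq1.05h}\nu_d\,\chi_d(\sigma)\,t^d+O(t^{1.05h}),
\end{equation}
uniformly for small $\lambda$ and $t$. The sum is finite and may include negative $d$. The $\nu_d$ are polynomials in $\lambda$ which vanish at $\lambda=0$.

For each $d\in(0,1.01h]$ which is the degree of a monomial, fix a standard monomial $N_d$ of that degree. Write the part of $H$ of degree $d$ as $\alpha_dN_d$ plus a combination of binomials $N-N_d$. By Lemma~\ref{samedeg} there are no such binomials when $d\leq0.65h$. Let $\xi_{\rm low}$ be the vector formed by the $\xi_\omega$ with $\omega$ low.

\begin{proposition}
\label{detect}
There is a constant $C$ such that, for small $\lambda$,
\[
|\xi_{\rm low}|+\sum_{d\leq0.65h}|\alpha_d|\leq C\max_{0<d\leq1.01h}|\nu_d| .
\]
\end{proposition}
\begin{proof}
Call a number {\em spoiled} if it has the form $d_0+\deg(\omega_1\cdots\omega_r)$, where $r\geq1$, the $\omega_i$ are high increments, and $d_0$ is the common degree of two monomials which are not congruent. Spoiled numbers exceed $0.65h$, and they remain spoiled when the degree of a high increment is added. Let $\alpha$ be the vector formed by the $\alpha_d$ with $d$ not spoiled.

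Suppose that $d\in(0,1.01h]$ is not spoiled, and consider the terms of degree $d$ which involve no low increment. None comes from $\alpha_{d'}N_{d'}$ with $d'$ spoiled. A binomial of $H$ or of $\Psi$ can give such terms only with $r=0$, and then they cancel. Hence
\[
\nu_d=\alpha_d+\sum\langle M/M',\xi_\omega\rangle+O\big(|\lambda|\,(|\xi_{\rm low}|+|\alpha|)\big).
\]
Here the sum is over the long binomials $M-M'$ and low increments $\omega$ with $\deg(M\omega)=d$, and $\alpha_d=0$ if $d$ is not the degree of a monomial. It is enough to show that these linear parts together define an injective function of $(\xi_{\rm low},\alpha)$.

Let $\omega$ be low, let $M-M'$ test $\omega$, and put $d=\deg(M\omega)$. Then $0<d\leq1.01h$ by Lemma~\ref{long}(i). Suppose that $N$ is a monomial and that $N\omega_1\cdots\omega_r$ has degree $d$, where $r\leq\ell$ and the $\omega_i$ are increments. Clear denominators and apply Lemma~\ref{long}(iii), with $\deg P\leq414+14\ell\leq0.1h$. We find that
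\begin{equation}
\label{two}
N\omega_1\cdots\omega_r\equiv M\omega\quad\text{or}\quad N\omega_1\cdots\omega_r\equiv M'\omega .
\end{equation}
This has three consequences.

First, $d$ is not the degree of a monomial, since neither $M\omega$ nor $M'\omega$ is regular.

Second, $d$ is not spoiled. Otherwise we apply (\ref{two}) to two non-congruent monomials $N$ and $N'$ of degree $d_0$, noting that $r\leq d/400\leq\ell$. This gives $N/N'\equiv(M/M')^{\pm1}$, so $d_0\geq\deg M$ by Lemma~\ref{long}(ii). But then $\deg(\omega_1\cdots\omega_r)\leq\deg\omega\leq400$, which is impossible for high increments.

Third, the sum in the formula for $\nu_d$ has only one term. For if $N-N'$ is a long binomial and $\deg(N\omega_1)=d$, then (\ref{two}) again gives $N/N'\equiv(M/M')^{\pm1}$. So the two binomials have the same labels and are equal. Then $\omega_1$ and $\omega$ have the same degree, and they are congruent by Lemma~\ref{samedeg}.

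The linear part of $\nu_d$ is therefore exactly $\langle M/M',\xi_\omega\rangle$. If all the linear parts vanish, then Proposition~\ref{rigid} gives $\xi_\omega\in E^0_\omega\cap E'_\omega=0$ for every low $\omega$. It follows that $\alpha=0$ as well.
\end{proof}

We shall examine $F_\lambda$ at the scale
\[
t_1=t_1(\lambda)=\max\left\{|\nu_d|^{1/(1.03h-d)}:d\leq1.01h,\ d\neq0\right\},
\]
which tends to $0$ with $\lambda$. Put $\|\Phi\|_t=\sum|\Phi_N|\,t^{\deg N}$.

\begin{lemma}
\label{scale}
Let $t_0>0$ be sufficiently small and let $0<\rho<1$. For all sufficiently small $\lambda$ with $t_1>0$, and all $t\in[\rho t_1,t_0]$, we have
\[
|\Xi|\leq t^{400}\qquad\text{and}\qquad\|\Phi\|_t\leq t^{0.6h}.
\]
\end{lemma}
\begin{proof}
Proposition~\ref{detect} gives $|\xi_{\rm low}|\leq Ct_1^{0.02h}$. Low increments have degree greater than $-14$ and high ones have degree greater than $400$. The first inequality follows.

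Put $S(t)=\sum_{d\leq0.65h}|\alpha_d|t^d$. Then $\|\Phi\|_t\leq S(t)+C_0t^{0.65h}$, where $C_0$ is independent of $\lambda$ and $\rho$. For $0<d\leq0.65h$, every term of $\nu_d-\alpha_d$ involves an increment. Using the first inequality at $t=t_1$ we obtain
\[
S(t_1)\leq Ct_1^{1.03h}+Ct_1^{400}\left(S(t_1)+C_0t_1^{0.65h}\right).
\]
So $S(t_1)\leq t_1^{0.65h}$ for small $\lambda$. Hence $S(t)\leq t^{0.65h}$ for $t\geq t_1$, and $S(t)\leq\rho^{-h}t^{0.65h}$ for $\rho t_1\leq t\leq t_1$. As $t_1\to0$, the second inequality holds provided $(1+C_0)t_0^{0.05h}\leq1$.
\end{proof}

\section{The existence of minima}
\label{sec:minima}
Fix a small positive $r_0<\log2$. Let $D_\sigma(t)$ be the disc $|\eta|\leq r_0$ at the given value of $t$ in the coordinates around $\Gamma_\sigma$. These discs sweep out four disjoint tubes, which are the valleys of the introduction.

\begin{lemma}
\label{valley}
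Suppose that $\lambda$ and $t$ are small, that $|\Xi|\leq t^{400}$, and that $\|\Phi\|_t\leq t^\kappa$ for some $\kappa\geq0.6h$. Then $V_\sigma(t)=O(t^\kappa)$ and
\[
F_\lambda\geq V_\sigma(t)-t^{2\kappa-29}\ \text{ on }D_\sigma(t),\qquad F_\lambda\geq t^{29}\ \text{ on }\partial D_\sigma(t).
\]
\end{lemma}
\begin{proof}
For $r_0$ and $\Xi$ small, the right-hand sides of (\ref{tube}) define a uniformly bi-Lipschitz function of $\eta$ on the disc. Also $\Phi$ and its derivatives in $\eta$ are $O(t^\kappa)$ there. Since the $R_{ii'}$ are small and $\deg A_i<14$, there are positive constants $c$ and $C$ with
\[
F_\lambda\geq V_\sigma(t)+ct^{28}|\eta-\eta(\Xi)|^2-Ct^\kappa|\eta-\eta(\Xi)| .
\]
Both inequalities follow from this.
\end{proof}

We can now prove the main result.
\begin{theorem}
\label{mainthm}
The polynomial $f$ of Definition~\ref{def:f} has a critical point of finite Milnor number at the origin, and this point is not a local minimum.

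For every unfolding of $f$ and every neighbourhood $U$ of $0$, each member of the unfolding with sufficiently small parameter has in $U$ either a local minimum or a critical point with zero Hessian. In particular, $f$ does not have morsifications without local minima.
\end{theorem}
\begin{proof}
The first statement was proved in Section~\ref{sec:unfolding}. For the second, Lemma~\ref{versal} allows us to consider only the unfolding $F_\lambda$. Let $\Omega\subset U$ be the box
\[
|x_1|\leq t_0^{\deg x_1},\qquad|v|\leq2t_0^{\deg v}\quad(v\neq x_1),
\]
with $t_0$ small. Its boundary contains the four discs $D_\sigma(t_0)$.

On the rest of $\partial\Omega$, weighted homogeneity gives $\sum u_i^2\geq ct_0^{28}$ with $c>0$ independent of $t_0$. As $\Phi_0=O(t_0^{0.99h})$, the function $f$ is positive there. Lemma~\ref{valley}, with $\lambda=0$ and $\kappa=0.98h$, and the signs of $\varphi$ show that $f$ is also positive on the three discs other than the exit. Fix such a $t_0$. Then there is $c_0>0$ such that, for small $\lambda$,
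\begin{equation}
\label{boundary}
F_\lambda\geq c_0\quad\text{on the closure of }\partial\Omega\setminus D_{(1,1)}(t_0).
\end{equation}

Suppose that $\lambda$ is small and $t_1(\lambda)=0$. By Proposition~\ref{detect} we have $\xi_{\rm low}=0$, and $\Phi$ has no terms of degree at most $0.65h$. Every variable has degree less than $5$. So each $\tilde u_i$ vanishes to order at least $2$ at the origin, and $\Phi$ to order at least $3$. Hence the origin is a critical point of $F_\lambda$ with zero Hessian.

It remains to exclude a sequence $\lambda\to0$ for which $t_1>0$ and $F_\lambda$ has no local minimum in the interior of $\Omega$. Fix numbers $0<a'<a''$ and put $t'=a't_1$ and $t''=a''t_1$. Far enough along the sequence, Lemma~\ref{scale} allows us to apply Lemma~\ref{valley} with $\kappa=0.6h$ for all $t\in[t',t_0]$. In particular, on the sides of the tubes over $[t',t_0]$ we have $F_\lambda\geq(t')^{29}$. Both this bound and $c_0$ exceed $V_\sigma(t')$ and $V_\sigma(t'')$, which are $O(t_1^{0.6h})$.

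Let $\sigma$ be different from the exit, and minimize $F_\lambda$ on the part $t'\leq t\leq t_0$ of its tube. The minimum is at most $V_\sigma(t'')$. It is not attained in the interior, nor on the side, nor, by (\ref{boundary}), on $D_\sigma(t_0)$. So it is attained on $D_\sigma(t')$, and Lemma~\ref{valley} gives
\begin{equation}
\label{up}
V_\sigma(t')\leq V_\sigma(t'')+O(t_1^{1.1h})\qquad\text{for }\sigma\neq(1,1).
\end{equation}
Next minimize $F_\lambda$ on the compact set obtained from $\Omega$ by deleting the part $t>t''$, $|\eta|<r_0$ of the exit tube. The minimum is at most $V_{(1,1)}(t')$. For the same reasons it is attained on $D_{(1,1)}(t'')$. Thus
\begin{equation}
\label{down}
V_{(1,1)}(t'')\leq V_{(1,1)}(t')+O(t_1^{1.1h}).
\end{equation}

Let $A$ be the largest of the numbers $|\nu_d|t_1^d$ with $d\leq1.05h$ and $d\neq0$. The definition of $t_1$ gives $A\geq t_1^{1.03h}$. After passing to a subsequence, the quotients $\nu_dt_1^d/A$ converge to numbers $c_d$, not all zero. Put
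\[
W_\sigma(a)=\sum_{d\neq0}c_d\,\chi_d(\sigma)\,a^d\qquad(a>0).
\]
Substitute (\ref{expansion}) into (\ref{up}) and (\ref{down}), divide by $A$ and take the limit. Since $a'$ and $a''$ were arbitrary, $W_\sigma$ is non-decreasing on $(0,\infty)$ for $\sigma\neq(1,1)$, and $W_{(1,1)}$ is non-increasing.

Let $d$ be the greatest exponent with $c_d\neq0$. Letting $a\to\infty$, we see that $d\,c_d\,\chi_d(\sigma)$ is positive for three values of $\sigma$ and negative for the fourth. But a character of $\{\pm1\}^2$ is either constant or takes each value twice. This contradiction completes the proof.
\end{proof}

Adding squares of new variables changes neither the base of the versal unfolding nor the indices of the critical points. Together with Proposition~\ref{few} this gives the following.
\begin{corollary}
For every sufficiently large $n$ there is a singularity on $\R^n$ which is not a local minimum and for which the least number of local minima in a morsification is exactly one.
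\end{corollary}

\section{Concluding remarks}
Theorem~\ref{mainthm} shows that even the elimination of critical points of index $0$ can be obstructed in a versal unfolding. The obstruction comes from the degrees and signs of the functions on a singular real curve. In the language of catastrophe theory, an organizing centre which is not itself stable can have a stable regime for every generic value of the parameters near it.

Several questions remain. We have made no attempt to keep the number of variables small, and it would be interesting to know the least dimension in which a minimum can be forced.

One would also like a criterion for the minima to be removable. By Proposition~\ref{few} it is enough that $f$ be negative on half of a non-singular curve. The proof of that proposition shows that a small positive multiple of a non-negative function $g$ can be added to $f$ without creating minima outside the zero set of $g$. Taking $g$ to vanish on an arc where $f$ is negative suggests that a criterion should be sought in the ideals of such arcs.

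\end{document}
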